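\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\OC{{\overline{\mathbb C}}}
\newcommand\dee{\partial}
\newcommand\co{\colon}
\newcommand\dg{^{\circ}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Bloch radius of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether the Bonk--Eremenko constant
$\arccos(1/3)\approx70.53\dg$ is best possible for rational functions.
It is not: the inverse of every non-constant rational function has a
branch in a spherical disc of radius greater than $71\dg$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $f$ be a non-constant holomorphic map of a Riemann surface $X$ to
the sphere $\OC$. We give the sphere its metric of curvature 1, and we
measure angles and spherical distances in degrees. The \emph{Bloch
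radius} $B(f)$ is the supremum of the radii of open discs in $\OC$ in
which a holomorphic branch of $f^{-1}$ exists.

For meromorphic functions in the plane, L.~Ahlfors~\cite{Ah} proved
that $B(f)\geq45\dg$, and Ch.~Pommerenke~\cite{Po} that
$B(f)\geq60\dg$. The sharp bound is due to M.~Bonk and
A.~Eremenko~\cite{BE}:
$$
B(f)\geq b_0=\arccos\frac13=70.528\ldots\dg.
$$
Equality holds for the Weierstrass function $\wp$ of the hexagonal
lattice, normalized so that its critical values are the vertices of a
regular tetrahedron. The faces of this tetrahedron project to spherical
triangles with angles $120\dg$, area $\pi$, and circumradius $b_0$.

For rational functions the inequality is strict, by the following
argument (see~\cite[Section~2]{Er}). If $f$ has degree $d$ and
$B(f)\leq b_0$, then its Riemann surface can be cut into at most $4d-8$
triangles of circumradius at most $b_0$. Each has area at most $\pi$,
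whereas the total area is $4\pi d$. The margin per triangle in this
count is only of order $1/d$, so the resulting bound tends to $b_0$ as
$d\to\infty$. Whether $b_0$ is the best constant for rational functions
is recorded as an open question in Eremenko's
survey~\cite[Section~2]{Er}. We know of no earlier bound, uniform in
the degree, that improves on $b_0$.

Here we answer the question in the negative.

\begin{theorem}\label{T:MT}
Every non-constant rational function $f$ satisfies
$$
B(f)>71\dg.
$$
There is a rational function of degree $17$ with $B(f)<75.7\dg$.
\end{theorem}

The exact value of the infimum of $B(f)$ over rational functions is not
determined here. The lower bound is the genus zero case of
Theorem~\ref{T:main}, which applies to all closed surfaces. It shows,
for instance, that an elliptic function with $B(f)\leq71\dg$ has only
simple critical points. Theorem~\ref{T:St} adds that when $B(f)$ is
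close to $b_0$, the surface is built of almost tetrahedral triangles,
with a number of exceptions that does not depend on the degree.

The method has features in common with S.~Merenkov's work~\cite{Me} on entire
functions with three singular values. He replaces a surface spread over
the sphere by a graph and compares the volume growth of the graph with
its combinatorial modulus. His estimates use masses that halve with each
step away from a fixed set, and nested annuli whose total masses grow
linearly. In~\cite{Me} the purpose is to make the volume as large as one
wishes. Our comparison runs in the other direction. An upper bound on
volume growth, Lemma~\ref{L:KeyL}, allows us to concentrate the area
count near the vertices of valence five, where the margin no longer
depends on the degree. Halving masses then give
Theorem~\ref{T:main}, and nested annuli give Theorem~\ref{T:St}.

Some other ingredients also have precedents. The triangulation by
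critical points is that of~\cite{BE}. Testing the Gauss--Bonnet formula
against a function of distance goes back to A.~Pogorelov~\cite{Pg}, and
Lemma~\ref{L:KeyL} is a discrete relative of F.~Fiala's estimate for
parallel curves~\cite{Fi}. The bookkeeping in Section~\ref{S:Pr} is an
instance of the discharging method for planar graphs.

\section{Graphs}\label{S:Gr}

A \emph{triangulation} of a closed connected oriented surface is a
finite decomposition into triangles, glued along their sides, in which
each triangle has three distinct vertices. Two vertices may be joined by
several edges. The \emph{valence} $q(v)$ is the number of edges at the
vertex $v$, which is also the number of triangles at $v$. If the surface
has genus $g$, Euler's formula gives
\begin{equation}\label{E:Eu}
\sum_v(6-q(v))=12-12g.
\end{equation}

Let $A$ be a non-empty set of vertices. The \emph{level} of a vertex is
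the least number of edges in a chain joining it to $A$. We write $V_l$
for the set of vertices of level $l$, so that $V_0=A$. An edge at
$v\in V_l$ is \emph{descending}, \emph{horizontal}, or \emph{ascending}
at $v$ if its other end has level $l-1$, $l$, or $l+1$, respectively.
Every vertex outside $A$ has a descending edge. Two consecutive edges at
$v$ are sides of one triangle, so a descending edge is never next to an
ascending one.

The \emph{level} of a triangle is the least level of its vertices, and
the vertices where it is attained are the \emph{lowest} ones. The other
vertices of a triangle of level $l$ lie in $V_{l+1}$.

\section{Surfaces spread over the sphere}\label{S:Su}

From now on $X$ is a closed Riemann surface of genus $g$, and
$f\co X\to\OC$ is holomorphic and non-constant. We pull back the
spherical metric to $X$. The total angle at a point $v$ is
$360\dg\cdot k(v)$, where $k(v)$ is the local degree of $f$.

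The next lemma is the Delaunay construction. For the sphere it appears
in~\cite{BE}, \cite{Er}. We include a proof that works in every genus.

\begin{lemma}\label{L:De}
If $B(f)<90\dg$, then $X$ has a triangulation with the following
properties. Its vertices are the critical points of $f$, and $f$ maps
each triangle homeomorphically onto a convex spherical triangle of
circumradius at most $B(f)$. Every vertex satisfies
$$
q(v)\geq2k(v)+1\geq5.
$$
\end{lemma}

\emph{Proof.} A \emph{sheet} is an open disc $\Delta$ together with a
branch $\psi$ of $f^{-1}$ in $\Delta$. The radius of $\Delta$ is at most
$B(f)$, so $\Delta$ is convex. Since $f$ is a finite branched covering,
$\psi$ extends continuously and injectively to $\overline\Delta$. Let
$S$ be the finite set of points that $\psi$ sends to critical points.
Then $S\subset\dee\Delta$. If $|S|\geq3$, we call the image under $\psi$
of the convex hull of $S$ a \emph{cell}. There are finitely many cells.

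Suppose that $a,b\in S$ are the ends of an open arc of $\dee\Delta$ that
misses $S$. Move $\Delta$ through the discs whose boundaries contain $a$
and $b$, so that this arc advances and the opposite arc recedes into
$\Delta$. While the advancing arc has no point of $S$, the branch
survives a further small move. Indeed, it continues across the open arc,
and near $a$ and $b$ it is a root of a local coordinate, defined in a
sector that can be widened. It also survives the passage to a limit
position. The radius cannot approach $90\dg$, so the motion stops with a
point of $S$ on the advancing arc. We obtain a cell that has
$\psi([a,b])$ as a side and lies on the advancing side of it.

In particular, there is a cell beyond each side of each cell. There is
also at least one cell. To find it, inflate a small sheet concentrically
until $S\neq\emptyset$. If $|S|=1$, inflate further, keeping this point
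and the tangent there fixed, until $|S|\geq2$. If $|S|=2$, apply the
motion just described.

Now let two distinct cells, given by $(\Delta,\psi,S)$ and
$(\Delta',\psi',S')$, share a non-critical point $x$. Then
$f(x)\in\Delta\cap\Delta'$, and $\psi=\psi'$ on this convex set and on
its closure. Hence $\Delta\neq\Delta'$ and
$S\cap\Delta'=S'\cap\Delta=\emptyset$. It follows that the two boundary
circles cross at two points $a,b$, and that $S$ and $S'$ lie in opposite
closed hemispheres bounded by the great circle through $a$ and $b$.
Therefore $f(x)\in[a,b]$, the points $a,b$ belong to both $S$ and $S'$,
and the cells lie on opposite sides of a common side.

The union of the cells is closed, and its non-critical points form an
open set. The complement of the critical set is connected, so the cells
cover $X$. Cutting them along diagonals gives the triangulation. All its
angles are less than $180\dg$, which gives $q(v)>2k(v)$. \qed

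\medskip

We fix such a triangulation and denote it by $\mathcal T(f)$. The lower
bound in Theorem~\ref{T:MT} follows from the first assertion of the next
theorem, which is proved in Section~\ref{S:Pr}.

\begin{theorem}\label{T:main}
Suppose that $B(f)\leq71\dg$. Then $g\geq1$, the triangulation
$\mathcal T(f)$ has at most $308(g-1)$ vertices of valence five, and
$$
\sum_v(k(v)-2)\leq\sum_{q(v)>6}(q(v)-6)\leq320(g-1).
$$
In particular, if $g=1$, then all critical points are simple and all
vertices have valence six.
\end{theorem}

Linear dependence on the genus cannot be avoided. Take $\wp(nz)$ on the
hexagonal torus, with $n$ large, and lift it to a double cover branched
over $2g-2$ of its critical points. The lift has Bloch radius $b_0$ and
$\sum(k(v)-2)=4(g-1)$.

\begin{theorem}\label{T:St}
There is an absolute constant $C_0$ with the following property. For
every $\eta>0$ there exists $\epsilon>0$, depending only on $\eta$, such
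that if $B(f)\leq b_0+\epsilon$, then at most $C_0(g-1)/\eta^2$
triangles of $\mathcal T(f)$ have an angle that differs from $120\dg$ by
more than $\eta$.
\end{theorem}

On a torus there are thus no exceptional triangles. Theorem~\ref{T:St}
is proved in Section~\ref{S:St}.

\section{Combinatorial modulus}\label{S:Cm}

Following J.~Cannon~\cite{Ca}, we call a non-negative function $m$ on
the vertices a \emph{mass distribution}, and $\sum m(v)^2$ its
\emph{total mass}. The \emph{combinatorial modulus} ${\rm mod}(A,A')$ of
two sets of vertices is the least total mass of a distribution whose sum
along every chain from $A$ to $A'$ is at least 1. We shall only use
explicit distributions that depend on the level.

They enter the geometry through a weighted form of the area count. Let
$\alpha(T,v)$ be the angle of a triangle $T$ of $\mathcal T(f)$ at its
vertex $v$. The \emph{excess} of $T$ with respect to $m$ is
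$$
e_m(T)=\sum_{v\in T}m(v)^2\big(\alpha(T,v)-120\dg\big).
$$
The angles at each vertex add up to at least $720\dg$. Summing first
over the triangles at a fixed vertex, we obtain
\begin{equation}\label{E:GB}
120\dg\sum_vm(v)^2(6-q(v))\leq\sum_Te_m(T).
\end{equation}
For $m\equiv1$ and $g=0$ this is the count described in
Section~\ref{S:Intro}.

\section{Spherical triangles}\label{S:Tr}

Consider a convex triangle with angles $\alpha_1,\alpha_2,\alpha_3$,
inscribed in a circle of radius $r<90\dg$, and put $t=\cos r$. The
vertices divide the circle into three arcs. Let $2\varphi_i$ be the
central angle of the arc opposite to the $i$-th vertex, and let
$\gamma_i$ be the angle between this arc and its chord. Then
\begin{equation}\label{E:An}
\varphi_1+\varphi_2+\varphi_3=180\dg,\qquad
\alpha_i=180\dg-\gamma_j-\gamma_k,
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. In a right spherical triangle the cosine of
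the hypotenuse is the product of the cotangents of the adjacent angles.
We apply this to the triangle formed by the center, a vertex, and the
midpoint of a side. It gives $\gamma_i=\Gamma_t(\varphi_i)$, where
$$
\Gamma_t(\varphi)=\arctan(t\tan\varphi),\qquad 0\leq\varphi<90\dg,
$$
$\Gamma_t(90\dg)=90\dg$, and
$\Gamma_t(180\dg-\varphi)=180\dg-\Gamma_t(\varphi)$. On $[0,90\dg]$ the
function $\Gamma_t$ is non-decreasing in $t$. It is strictly convex in
$\varphi$ there, since
$$
\Gamma_t'(\varphi)=\frac{t}{\cos^2\varphi+t^2\sin^2\varphi}.
$$

\begin{lemma}\label{L:Tr}
If $r\leq71\dg$, then for every numbering of the angles
\begin{align}
\alpha_1+\tfrac14\alpha_2+\tfrac14\alpha_3&\leq188\dg,\label{E:T1}\\
\alpha_1+\alpha_2+\tfrac14\alpha_3&\leq276\dg,\label{E:T2}\\
\alpha_1+\alpha_2+\alpha_3&\leq368\dg.\label{E:T3}
\end{align}
\end{lemma}

\emph{Proof.} Adding the three cyclic versions of~\eqref{E:T2}
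gives~\eqref{E:T3}. By~\eqref{E:An}, the inequalities~\eqref{E:T1}
and~\eqref{E:T2} are equivalent to
\begin{equation}\label{E:Ga}
2\gamma_1+5\gamma_2+5\gamma_3\geq328\dg,\qquad
5\gamma_1+5\gamma_2+8\gamma_3\geq516\dg.
\end{equation}
Put $t_0=0.325$. Since $\cos71\dg=0.3255\ldots$ and
$\tan18\dg=0.3249\ldots$, we have $t>t_0>\tan18\dg$.

Assume first that all $\varphi_i\leq90\dg$. The convex function
$\Gamma_{t_0}$ has slope $s$ at the point $\varphi_s$ given by
$$
\tan^2\varphi_s=\frac{s-t_0}{t_0(1-st_0)}.
$$
We need three slopes, for which the rounded values are as follows.
$$
\begin{array}{c|ccc}
s&\varphi_s&\Gamma_{t_0}(\varphi_s)&s\varphi_s-\Gamma_{t_0}(\varphi_s)\\
\hline
3/4&52.748\dg&23.140\dg&16.42\dg\\
6/5&64.546\dg&34.324\dg&43.13\dg\\
15/8&74.029\dg&48.633\dg&90.17\dg
\end{array}
$$
A convex function lies above its tangents, so for each $i$
$$
\gamma_i\geq\tfrac34\varphi_i-16.5\dg,\qquad
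\gamma_i\geq\tfrac65\varphi_i-43.2\dg,\qquad
\gamma_i\geq\tfrac{15}8\varphi_i-91\dg.
$$
Therefore
\begin{align*}
2\gamma_1+5\gamma_2+5\gamma_3&\geq
\tfrac{15}4\cdot180\dg-2\cdot91\dg-10\cdot16.5\dg=328\dg,\\
5\gamma_1+5\gamma_2+8\gamma_3&\geq
6\cdot180\dg-10\cdot43.2\dg-8\cdot16.5\dg=516\dg.
\end{align*}

Now assume that $\varphi_i=180\dg-\theta$ for some $i$, with
$\theta<90\dg$. Put $\beta=\Gamma_t(\theta/2)$. We claim that
$\Gamma_t(\theta)\leq5\beta$. This is clear if $\beta\geq18\dg$.
Otherwise $y=\tan\beta<\tan18\dg<t$, and
\begin{align*}
\tan\Gamma_t(\theta)=\frac{2y}{1-y^2/t^2}
&\leq\frac{2y}{1-y^2\cot^218\dg}\\
&\leq\frac{5y-10y^3+y^5}{(1-y^2\cot^218\dg)(1-y^2\cot^254\dg)}
=\tan5\beta.
\end{align*}
This proves the claim. By convexity, the two remaining indices satisfy
$\gamma_j+\gamma_k\geq2\beta\geq\frac25\Gamma_t(\theta)$, while
$\gamma_i=180\dg-\Gamma_t(\theta)>90\dg$. Hence
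\begin{equation}\label{E:Ob}
2\gamma_i+5\gamma_j+5\gamma_k\geq360\dg,\qquad
\gamma_1+\gamma_2+\gamma_3\geq126\dg.
\end{equation}
The first inequality in~\eqref{E:Ga} follows from~\eqref{E:Ob} if $i=1$,
and from $5\gamma_i>450\dg$ if $i\neq1$. The second follows
from~\eqref{E:Ob}, because $5\cdot126>516$. \qed

\medskip

The next estimate is needed only for Theorem~\ref{T:St}. Put
$\omega=\max_i|\alpha_i-120\dg|$.

\begin{lemma}\label{L:Qu}
There are absolute constants $c,C>0$ such that if $\epsilon\geq0$ and
$r\leq b_0+\epsilon\leq71\dg$, then
$$
\alpha_1+\alpha_2+\alpha_3-360\dg\leq C\epsilon-c\,\omega^2.
$$
\end{lemma}

\emph{Proof.} The left hand side equals $2(90\dg-\sum\gamma_i)$. If some
$\varphi_i>90\dg$, it is at most $-72\dg$ by~\eqref{E:Ob}, and
$\omega\leq120\dg$. So assume that all $\varphi_i\leq90\dg$.

The strictly convex function $\Gamma_{1/3}$ has value $30\dg$, slope 1,
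and positive second derivative at $60\dg$. Hence there is $c_1>0$ with
$$
\Gamma_{1/3}(\varphi)\geq30\dg+(\varphi-60\dg)+c_1(\varphi-60\dg)^2,
\qquad0\leq\varphi\leq90\dg.
$$
Put $h_i=\gamma_i-\Gamma_{1/3}(\varphi_i)$. The derivative
$\dee\Gamma_t/\dee t$ is non-negative and bounded for $t\geq t_0$, so
$h_i\geq-C_1\epsilon$ with an absolute constant $C_1$. Since
$|h_i|\leq90\dg$, we get
$h_i\geq|h_i|-2C_1\epsilon\geq h_i^2/90-2C_1\epsilon$. Thus
$$
\sum\gamma_i-90\dg\geq c_1\sum(\varphi_i-60\dg)^2
+\frac1{90}\sum h_i^2-6C_1\epsilon.
$$
Finally, $|\gamma_i-30\dg|\leq3|\varphi_i-60\dg|+|h_i|$, and
$\omega\leq2\max|\gamma_i-30\dg|$ by~\eqref{E:An}. \qed

\section{Rational example}\label{S:Ex}

We prove the second assertion of Theorem~\ref{T:MT}. Let
$\gamma_1=42\dg$ and $\gamma_2=\gamma_3=18\dg$, and define $r<90\dg$ by
$$
\cos^2r=\frac{\tan42\dg\,\tan^218\dg}{\tan42\dg+2\tan18\dg}.
$$
Then $r=75.66\ldots\dg$. The acute angles $\varphi_i$ given by
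$\tan\varphi_i=\tan\gamma_i/\cos r$ satisfy
$\sum\tan\varphi_i=\prod\tan\varphi_i$, so their sum is $180\dg$. They
define an isosceles triangle $T$ of circumradius $r$, whose angles are
$144\dg$, $120\dg$, $120\dg$ by~\eqref{E:An}.

The circumcenter lies inside $T$. The radii to the vertices and the
perpendiculars to the sides cut $T$ into six right triangles with
hypotenuse $r$. Each of them lies in the closed disc of radius $r$ about
a vertex of $T$. So every point of $T$ is within distance $r$ of a
vertex.

Divide each face of a dodecahedron into five triangles meeting at its
center. Replace each of the 60 triangles by a copy of $T$, with the
angle $144\dg$ at the center of the face. The result is a topological
sphere with a metric of curvature 1 and 32 cone points. The total angle
at each of them is $5\cdot144\dg=6\cdot120\dg=720\dg$. The developing
map has no monodromy about these points, so it is single-valued. After
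uniformization it becomes a rational function $f$ with 32 simple
critical points, and thus of degree 17.

If $\psi$ is a branch of $f^{-1}$ in a disc with center $w$ and radius
$\rho$, then no critical point is at distance less than $\rho$ from
$\psi(w)$. Hence $B(f)\leq r<75.7\dg$.

\section{Volume growth}\label{S:VG}

Consider any triangulation, and let $A$ be a non-empty set of vertices
that contains all vertices of valence less than six. For $v\notin A$ put
$x(v)=q(v)-6\geq0$. Let $\iota(v)=1$ if $v$ has exactly one descending
edge, and $\iota(v)=0$ otherwise. We define
$$
N=\sum_{v\in A}q(v),\qquad
X_l=\sum_{v\in V_l}x(v),\qquad
s_l=\sum_{v\in V_l}\iota(v),\qquad l\geq1,
$$
and
$$
\sigma_1=N,\qquad\sigma_{l+1}=N+X_1+\dots+X_l.
$$
The following lemma bounds the volume of the levels.

\begin{lemma}\label{L:KeyL}
The number $u(v)$ of ascending edges at a vertex $v\notin A$ satisfies
\begin{equation}\label{E:Up}
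u(v)\leq2+x(v)+\iota(v).
\end{equation}
Moreover, for every $l\geq1$,
\begin{equation}\label{E:Vo}
s_l\leq\sigma_l,\qquad|V_l|\leq\sigma_1+\dots+\sigma_l.
\end{equation}
\end{lemma}

\emph{Proof.} The vertex $v$ has at least $2-\iota(v)$ descending edges.
If it also has an ascending edge, then it has at least two horizontal
edges, since descending and ascending edges are never consecutive. This
gives~\eqref{E:Up}.

We prove~\eqref{E:Vo} by induction. For $l=1$ we have
$s_1\leq|V_1|\leq N$. Let $l\geq1$, and suppose that $v'\in V_{l+1}$ has
only one descending edge, joining it to $v\in V_l$. Consider either of
the two triangles on this edge. Its third vertex is adjacent to $v$ and
$v'$, so it has level $l$ or $l+1$. Level $l$ would give a second
descending edge at $v'$. Thus both neighbors of our edge in the cyclic
order at $v$ are ascending at $v$.

Not all edges at $v$ are ascending. So at most
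$\max\{u(v)-2,0\}\leq x(v)+\iota(v)$ ascending edges at $v$ have two
ascending neighbors. Summing over $v\in V_l$, we obtain
$$
s_{l+1}\leq s_l+X_l\leq\sigma_{l+1}.
$$
Next we count the edges between $V_l$ and $V_{l+1}$ from both ends.
By~\eqref{E:Up},
$$
2|V_{l+1}|-s_{l+1}\leq\sum_{v\in V_l}u(v)\leq2|V_l|+s_l+X_l.
$$
Hence $|V_{l+1}|\leq|V_l|+\sigma_{l+1}$. \qed

\medskip

If all vertices outside $A$ have valence six, then $|V_l|\leq lN$. Put
$H_n=1+\frac12+\dots+\frac1n$, and assign the mass $1/(lH_n)$ to the
vertices of $V_l$ for $1\leq l\leq n$. This shows that
$$
{\rm mod}(A,V_n)\leq N/H_n,\qquad|V_1|+\dots+|V_n|\leq n^2N.
$$
So the modulus can be made a small multiple of $N$ while the volume
stays a bounded multiple of $N$. The same masses are used in
Section~\ref{S:St}.

\section{Proof of Theorem~\ref{T:main}}\label{S:Pr}

Let $A$ be the set of vertices of valence five in $\mathcal T(f)$, and
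put $p=|A|$. By Lemma~\ref{L:De} all other vertices have valence at
least six, so~\eqref{E:Eu} reads
\begin{equation}\label{E:Sx}
\sum_{v\notin A}(q(v)-6)=p+12(g-1).
\end{equation}
We claim that
\begin{equation}\label{E:Cl}
p\leq308(g-1).
\end{equation}
If $p=0$, this follows from~\eqref{E:Sx}. So let $p>0$. We use the
notation of Section~\ref{S:VG}, with $N=5p$, and we omit the degree
sign. Put
$$
m(v)=2^{-l}\quad\text{for }v\in V_l,\qquad
Y=\sum_{l\geq1}4^{-l}X_l.
$$
The left hand side of~\eqref{E:GB} equals $120(p-Y)$.

Let $T$ be a triangle of level $l$. By Lemma~\ref{L:Tr}, its excess
$e_m(T)$ is at most $8\cdot4^{-l}$, $6\cdot4^{-l}$, or $8\cdot4^{-l}$,
according as it has one, two, or three lowest vertices. We divide the
excess equally among the lowest vertices. A vertex $v\in V_l$ then
receives at most $8\cdot4^{-l}$ from a triangle whose two edges at $v$
are ascending. It receives at most $3\cdot4^{-l}$ from any other
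triangle without a descending edge at $v$, and nothing from the rest.

A vertex of $A$ receives at most $40$ in total. Now let $v\in V_l$ with
$l\geq1$, and put $z=x(v)+\iota(v)$. Either all edges at $v$ are
descending, and $v$ receives nothing, or at least $3-\iota(v)$ triangles
at $v$ contain a descending edge at $v$. So at most $3+z$ triangles
contribute. By~\eqref{E:Up}, at most $1+z$ of them have two ascending
edges at $v$. Hence $v$ receives at most
$$
4^{-l}\big(3(3+z)+5(1+z)\big)=4^{-l}(14+8z).
$$
We sum over all vertices and use $40p=8\sigma_1$ and
$s_l+X_l\leq\sigma_{l+1}$. This gives
$$
\sum_Te_m(T)\leq14\sum_{l\geq1}4^{-l}|V_l|
+8\sum_{l\geq0}4^{-l}\sigma_{l+1}.
$$
By the definition of $\sigma_l$,
$$
\sum_{l\geq0}4^{-l}\sigma_{l+1}=\frac43(5p+Y).
$$
By Lemma~\ref{L:KeyL}, the total mass outside $A$ is
$$
\sum_{l\geq1}4^{-l}|V_l|\leq\frac43\sum_{j\geq1}4^{-j}\sigma_j
=\frac49(5p+Y).
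$$
Therefore~\eqref{E:GB} yields
$$
120(p-Y)\leq\frac{152}9(5p+Y),\qquad\text{that is,}\qquad
320p\leq1232Y.
$$
On the other hand, $4Y\leq p+12(g-1)$ by~\eqref{E:Sx}. Thus
$$
320p\leq308\big(p+12(g-1)\big),
$$
which is~\eqref{E:Cl}.

Since $p\geq0$, we have $g\geq1$. By~\eqref{E:Sx} and~\eqref{E:Cl}, the
sum of $q(v)-6$ over the vertices of valence greater than six is at most
$320(g-1)$. Finally, if $k(v)\geq3$, then
$q(v)-6\geq2k(v)-5\geq k(v)-2$ by Lemma~\ref{L:De}. This proves
Theorem~\ref{T:main}, and together with Section~\ref{S:Ex} it proves
Theorem~\ref{T:MT}. \qed

\section{Proof of Theorem~\ref{T:St}}\label{S:St}

We take $\epsilon$ so small that $b_0+\epsilon\leq71\dg$. Then
Theorem~\ref{T:main} applies, and $g\geq1$. Let $\omega(T)$ be the
largest deviation of an angle of $T$ from $120\dg$, and let $b$ be the
number of triangles with $\omega(T)>\eta$. We may assume that $b>0$.

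Let $A$ consist of the vertices of these $b$ triangles and of all
vertices of valence other than six. If $q>6$, then $q\leq7(q-6)$. So
Theorem~\ref{T:main} gives
\begin{equation}\label{E:N}
N\leq18b+(5\cdot308+7\cdot320)(g-1)=18b+3780(g-1).
\end{equation}
By Lemma~\ref{L:KeyL} we have $|V_l|\leq lN$ for $l\geq1$. Hence there
are at most $6(l+1)N$ triangles of level $l$, for every $l\geq0$.

Fix $n\geq1$, and put $\tau_l=1/((l+1)H_n)$. Let
$\mu_l=\tau_l+\dots+\tau_{n-1}$ for $0\leq l<n$, and $\mu_l=0$ for
$l\geq n$. We set $m=\mu_l$ on $V_l$. Since $m=1$ on $A$, the left hand
side of~\eqref{E:GB} equals $-1440(g-1)$ by~\eqref{E:Eu}.

Triangles of level at least $n$ have zero excess. Let $T$ have level
$l<n$. At most two of its vertices have mass $\mu_{l+1}$, the others
have mass $\mu_l$, and $0\leq\mu_l^2-\mu_{l+1}^2\leq2\mu_l\tau_l$. By
Lemma~\ref{L:Qu},
\begin{align*}
e_m(T)&\leq\mu_l^2\big(C\epsilon-c\,\omega(T)^2\big)
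+4\mu_l\tau_l\,\omega(T)\\
&\leq C\epsilon-\frac c2\mu_l^2\,\omega(T)^2+\frac8c\tau_l^2.
\end{align*}
The $b$ exceptional triangles have level 0, and $\mu_0=1$. Summing over
all triangles, we obtain from~\eqref{E:GB} that
$$
\frac c2\eta^2b\leq1440(g-1)+\lambda N,\qquad
\lambda=6C\epsilon n^2+\frac{48}{cH_n}.
$$
Since $H_n\to\infty$, we can choose first $n$ and then $\epsilon$, both
depending only on $\eta$, so that $\lambda\leq\min\{1,c\eta^2/72\}$.
Then~\eqref{E:N} gives
$$
\frac c4\eta^2b\leq5220(g-1),
$$
and the theorem holds with $C_0=20880/c$. \qed

\end{document}
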